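# Optimal-order smooth splines on unstructured quadrilateral and cubical meshes, and the exact order on trilinear hexahedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $C^r$ functions that are tensor-product splines of degree $p$ on each patch of an unstructured mesh. After one fixed macro-split, every quadrilateral mesh of every compact surface carries gluing data for which these splines have the optimal approximation order $p+1$, for all $r$ and all $p\ge 2r+1$. In any dimension $d$, every polyhedral domain has a cubical mesh with the same property for $p\ge 2^{d-1}r+1$. The spaces are nested and have stable local bases. In contrast, generic trilinear hexahedral meshes are not optimal in any degree. For large $p$ their order is exactly $p+1-r$.

## 1. Introduction

Blidia, Mourrain and Villamizar [1] found the dimension and a basis of $G^1$ macro-patch spline spaces on quadrilateral meshes of arbitrary topology. Their motivation was fitting and isogeometric analysis, and they left approximation open. The underlying question is whether smoothness across an unstructured mesh can be had without losing the accuracy of tensor-product splines. Collin, Sangalli and Takacs [4] call this "an open and challenging problem".

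### 1.1 Setting

Let $X$ be $\mathbb R^d$ or a closed smooth $d$-manifold, with $d\ge2$. A *cubical mesh* is a finite set of patches $K=F_K([0,1]^d)$, where $F_K$ is a diffeomorphism from a neighbourhood of the cube onto an open subset of $X$. Two patches are disjoint or meet in a common face. Their parametrizations of that face agree up to a symmetry of the cube. Faces may have any dimension. The maps $F_{K'}^{-1}\circ F_K$ are the *gluing data*, and $M$ is the union of the patches.

Fix integers $1\le r\le k<p$, and let $h=1/n$ with $n\ge p+2$. Let $S_h(p,k)$ be the $C^k$ splines of degree at most $p$ on the uniform partition of $[0,1]$ with step $h$. The space of geometrically continuous splines is
$$
\mathcal S_h=\{s\in C^r(M):\ (s/\omega_K)\circ F_K\in S_h(p,k)^{\otimes d}\text{ for every }K\}.
$$
The positive weights $\omega_K$ allow for NURBS. They equal $1$ unless stated otherwise.

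We say that the mesh **supports order $m+1$** if there are subspaces $V_h\subset\mathcal S_h$ with the following properties. Constants are independent of $h$ and $f$.

1. $V_h\subset V_{h'}$ whenever $h/h'$ is an integer.
2. $V_h$ has a basis $(B_i)$ with supports of diameter at most $Ch$ and with $\|\sum c_iB_i\|_\infty\asymp\max|c_i|$.
3. For $1\le\theta\le\infty$ and integers $0\le\mu\le\nu\le m+1$ with $\mu\le r+1$,
$$
\inf_{s\in V_h}\|f-s\|_{W^{\mu,\theta}(M)}\le Ch^{\nu-\mu}\|f\|_{W^{\nu,\theta}(X)}.
$$

Order $p+1$ is *optimal*, since it cannot be exceeded even on one patch. We write
$$
E_h^{\mu,\theta}(f)=\inf_{s\in\mathcal S_h}\|f-s\|_{W^{\mu,\theta}(M)}.
$$

### 1.2 Previous results

Dimensions and bases are studied in [1, 2, 3, 9], without error estimates under refinement. General gluing data can cause a loss of order, called locking [4].

For $d=2$ and $r=1$, the analysis-suitable $G^1$ condition of [4] avoids locking. Optimal estimates were proved for bilinear finite elements in [6]. Hasanova, S. Takacs and T. Takacs [5] proved them for planar analysis-suitable geometries, with constants independent of $p$. They note that their method adapts to analysis-suitable $G^1$ surfaces [7], and suggest extensions to higher smoothness and to volumes. Such estimates presuppose suitable gluing data.

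For general $r$, Kapl and Vitrih [8] constructed spaces on planar bilinear meshes and observed optimal order numerically. A global bilinear model needs an affine atlas, which a closed surface of nonzero Euler characteristic does not have (see [10]). Smooth constructions on other surfaces include freeform splines [11] and rational splines on triangulations [12]. Polynomial splines with projective transitions have been built for restricted vertex valences [13].

For $d=3$, spaces of $C^1$ splines on trilinear meshes are studied in [14, 15]. The experiments in [14] indicated optimal order for $p=4$ on two patches (see the account in [15]).

To my knowledge, optimal gluing data were not known to exist for all $r$ on general quadrilateral meshes, nor for any $r\ge1$ on cubical meshes of general domains with $d\ge3$.

### 1.3 New results

**Theorem 1 (every quadrilateral mesh).** *Let a compact surface, with or without boundary, be divided into quadrilaterals, any two of which meet in nothing, a vertex or an edge. Split each quadrilateral into $4\times4$ smaller ones, or $5\times5$ if the surface is not orientable. The split mesh has a smooth structure and patch parametrizations, independent of $r,k,p$, for which it supports the optimal order $p+1$ whenever $p\ge k+r+1$.*

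*If the split mesh has $N_0$ vertices, $N_1$ edges and $N_2$ patches, then*
$$
\begin{aligned}
\dim V_h={}&(r+1)(2r+1)\,N_0+(r+1)\Big[(n-1)(p-k-r)+p-1-\tfrac{7r}2\Big]N_1\\
&+\big[(n-1)(p-k)+p-2r-1\big]^2N_2 .
\end{aligned}
$$

Taking $k=r$ gives bicubic $G^1$ splines, biquintic $G^2$ splines, and in general $G^r$ splines of bidegree $2r+1$. They are polynomial on each knot cell, and the vertex valences are unrestricted.

**Theorem 2 (every dimension).** *Take any triangulation of a compact polyhedral domain in $\mathbb R^d$. Split each simplex into $d+1$ cubes, one at each vertex. Parametrize the cube at the vertex $v_0$ of $[v_0,\dots,v_d]$ by*
$$
F_K(u)=\frac{v_0+u_1v_1+\dots+u_dv_d}{1+u_1+\dots+u_d},\qquad \omega_K\circ F_K=(1+u_1+\dots+u_d)^{-\kappa},
$$
*where $\kappa$ is a fixed real number. This mesh supports the optimal order $p+1$ whenever $p\ge k+(2^{d-1}-1)r+1$.*

The choice $\kappa=0$ gives polynomial splines, and $\kappa=1$ gives the usual isoparametric NURBS. For $d=3$ we obtain optimal $C^1$ triquintics on hexahedral meshes with extraordinary edges and vertices.

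Now consider a trilinear mesh in $\mathbb R^3$. An *interface* is a two-dimensional face shared by two patches $K,K'$. Its *interface Jacobians* are the restrictions of $\det DF_K$ and $\det DF_{K'}$ to it. They are polynomials of degree at most $2$ in each face parameter.

**Theorem 3 (trilinear hexahedra).**

**(a)** *If no interface is planar and $p\ge k+4r+1$, the mesh supports order $p+1-r$. For smooth $f$ and $0\le\mu\le r+1$,*
$$
E_h^{\mu,\theta}(f)\le C_f\,h^{p+1-r-\mu+1/\theta}.
$$

**(b)** *If no interface is planar, all interface Jacobians are bilinear, and $p\ge k+3r+1$, the mesh supports the optimal order $p+1$.*

**(c)** *Suppose that on some nonplanar interface the two Jacobians are coprime and not both bilinear. Then for every $p>k\ge r$ there are a polynomial $f$ and $c>0$ such that*
$$
E_h^{\mu,\theta}(f)\ge c\,h^{p+1-r-\mu+1/\theta}\qquad\text{for }0\le\mu\le\min(r+1,\,p+1-r).
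$$

The geometric hypotheses of (a) and (c) both follow from the standing genericity assumption of [15]. For those $C^1$ spaces, the $L^2$ rate is therefore at most $p+\frac12$ and the $H^2$ rate at most $p-\frac32$. Both bounds are attained when $p\ge k+5$. The optimal rates seen in experiments cannot hold asymptotically for all smooth $f$.

Finally, the loss of order is bounded on all rational geometries. This includes trilinear meshes with planar interfaces.

**Theorem 4.** *Let $X=\mathbb R^d$. Suppose all $F_K$ and $\omega_K\circ F_K$ are rational, with denominators that do not vanish on the cube. There is $\delta$, depending only on the mesh, the weights and $r$, such that the mesh supports order $p+1-\delta$ whenever $p\ge\delta+k+(2^{d-1}-1)r+1$.*

## 2. A gluing theorem

All the upper bounds follow from one criterion. We prescribe jets on faces of increasing dimension. The order of the jets doubles with each unit of codimension. This idea comes from the simplicial elements of Argyris, Ženíšek, and Hu, Lin and Wu [16].

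For a face $\sigma$ of codimension $c\ge1$, put
$$
\rho_\sigma=2^{c-1}r,\qquad k_\sigma=k+(2^c-1)r.
$$
For a patch, put $\rho_K=0$ and $k_K=k$. Then
$$
\rho_\sigma\ge2\rho_\tau\quad\text{and}\quad k_\sigma-\rho_\sigma\ge k_\tau\qquad\text{whenever }\sigma\subsetneq\tau. \tag{1}
$$

An *adapted chart* for $\sigma$ is a coordinate system $(x_\sigma,y_\sigma)$ near $\sigma$ in which $\sigma=[0,1]^{\dim\sigma}\times\{0\}$ and $x_\sigma$ restricts to the given parameters of $\sigma$. Choose such a chart and a smooth positive weight $\omega_\sigma$ for each face. For a patch use $F_K^{-1}$ and $\omega_K$. For a smooth function $f$, put
$$
f_{\sigma,\alpha}(x)=\frac1{\alpha!}\,\partial_{y_\sigma}^\alpha(f/\omega_\sigma)(x,0).
$$

Let $\sigma\subsetneq\tau$. After a symmetry of the cube, write $x_\tau=(u,t)$, so that $\sigma$ is given by $t=0$, $y_\tau=0$, and $u=x_\sigma$ on $\sigma$. Call a pair of multi-indices $(\beta,\gamma)$ *relevant* if
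$$
|\beta|\le\rho_\tau,\qquad|\beta|+|\gamma|\le\rho_\sigma .
$$
By the chain rule there are linear differential operators $L_{\gamma\beta\alpha}$ on $\sigma$, with smooth coefficients, such that
$$
\frac1{\gamma!}\partial_t^\gamma f_{\tau,\beta}(u,0)=\sum_{|\alpha|\le|\beta|+|\gamma|}L_{\gamma\beta\alpha}f_{\sigma,\alpha}(u),
\qquad \operatorname{ord}L_{\gamma\beta\alpha}\le|\beta|+|\gamma|-|\alpha|. \tag{2}
$$
Let $Q_j$ denote the polynomials of degree at most $j$ in each variable.

**Theorem 5.** *Let $k+(2^{d-1}-1)r+1\le m\le p$. For $\dim\sigma\ge1$ and $0\le j\le\rho_\sigma$, let $p_{\sigma,j}$ be integers with $m-j\le p_{\sigma,j}\le p$ and $p_{K,0}=p$. Assume:*

> **(H)** *Let $\sigma\subsetneq\tau$, $\dim\sigma\ge1$, $|\alpha|\le\rho_\sigma$ and $g\in Q_{p_{\sigma,|\alpha|}}$. For every relevant $(\beta,\gamma)$, the Taylor coefficient of $t^\gamma y_\tau^\beta$ in $(\omega_\sigma/\omega_\tau)\,g(x_\sigma)\,y_\sigma^\alpha$ belongs to $Q_{p_{\tau,|\beta|}}$ as a function of $u$.*

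*Then the mesh supports order $m+1$. For smooth $f$ and $\mu\le r+1$,*
$$
E_h^{\mu,\theta}(f)\le C_f\big(h^{p+1-\mu}+h^{m+1-\mu+1/\theta}\big). \tag{3}
$$

**Proof.** Consider families $(g_{\sigma,\alpha})$, indexed by all faces $\sigma$ and all $|\alpha|\le\rho_\sigma$, with
$$
g_{\sigma,\alpha}\in S_h\big(p_{\sigma,|\alpha|},\,k_\sigma-|\alpha|\big)^{\otimes\dim\sigma}.
$$
At vertices these are real numbers. On the other faces, the bound on $m$ ensures that the smoothness is less than the degree. Call a family *coherent* if it satisfies (2), with $g$ in place of $f$, for all $\sigma\subsetneq\tau$ and all relevant $(\beta,\gamma)$.

On a knot cell of $\sigma$, the polynomial pieces of the $g_{\sigma,\alpha}$ define a smooth function
$$
G_\sigma=\omega_\sigma\sum_{|\alpha|\le\rho_\sigma}g_{\sigma,\alpha}(x_\sigma)\,y_\sigma^\alpha .
$$
Coherence for $\sigma\subsetneq K$ says that $G_K$ and $G_\sigma$ have the same jets of order $\rho_\sigma\ge r$ along $\sigma$. So the $G_K$ fit together to a function $s\in\mathcal S_h$, and $s$ determines the family. Let $V_h$ be the space of these functions. Equation (2) does not involve $h$, so the $V_h$ are nested.

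*Step 1: the boundary data are splines of the required type.* We claim that
$$
R_{\gamma\beta}:=\sum_\alpha L_{\gamma\beta\alpha}\,g_{\sigma,\alpha}\ \in\ S_h\big(p_{\tau,|\beta|},\,k_\tau-|\beta|\big)^{\otimes\dim\sigma}. \tag{4}
$$
By (H) and (2), its pieces are polynomials of the stated degree. Across a knot hyperplane, two pieces of $g_{\sigma,\alpha}$ agree to order $k_\sigma-|\alpha|$. The operator applied to them has order at most $\rho_\sigma-|\alpha|$. Hence the pieces of $R_{\gamma\beta}$ agree to order $k_\sigma-\rho_\sigma\ge k_\tau$. This proves (4).

*Step 2: a univariate basis.* Let $S_h(p',k')$ be one of the univariate spaces above. Since $n\ge p+2$, its first $p'+1$ B-splines are distinct from its last $p'+1$. Replace the first group by the linear combinations that equal $(t/h)^i$ on $[0,h]$, for $0\le i\le p'$. Say that the $i$-th of these has *depth $i$ at $0$*. Do the same at $1$.

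The coefficient of depth $i$ at $0$ of a spline $g$ is then $h^ig^{(i)}(0)/i!$. The change of basis does not depend on $h$. Thus the standard properties of B-splines [17] persist: the basis functions are uniformly bounded and have supports of length $O(h)$, and the coefficient functionals extend to uniformly bounded local functionals on $L^\infty$. We use tensor products of these bases.

Call a coefficient of $g_{\tau,\beta}$ *tied to* $\sigma\subsetneq\tau$ if its indices in the $t$-directions have depths $\gamma$ at $t=0$, with $|\beta|+|\gamma|\le\rho_\sigma$. All these depths occur in the basis, because
$$
\rho_\sigma-|\beta|\le2^{d-1}r-|\beta|\le m-|\beta|\le p_{\tau,|\beta|}.
$$
Call a coefficient *free* if it is tied to no face. By (4), coherence for $\sigma\subsetneq\tau$ amounts to prescribing the coefficients tied to $\sigma$. Each must equal $h^{|\gamma|}$ times the corresponding coefficient of $R_{\gamma\beta}$.

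*Step 3: the prescriptions are consistent.* Suppose a coherent family is given on the proper faces of $\tau$.

First let a coefficient be tied to both $\zeta$ and $\sigma$, where $\zeta\subsetneq\sigma\subsetneq\tau$. Write $x_\tau=(u,t',t)$, with $\sigma=\{t=0\}$ and $\zeta=\{t'=0,\ t=0\}$ inside $\tau$. Let $\gamma',\gamma$ be the depths in the directions $t',t$.

Work with formal Taylor series at a point of an open knot cell of $\zeta$, and take $G_\sigma$ from the adjacent knot cell of $\sigma$. Let $I_\sigma$ and $I_\zeta$ be the ideals of series that vanish on $\sigma$ and on $\zeta$. They do not depend on the chart. Coherence for $\zeta\subsetneq\sigma$ says that
$$
G_\sigma-G_\zeta\in I_\sigma^{\rho_\sigma+1}+I_\zeta^{\rho_\zeta+1}.
$$
In the chart of $\tau$ we have $I_\sigma=(t,y_\tau)$ and $I_\zeta=(t',t,y_\tau)$. Also $|\beta|+|\gamma|\le\rho_\sigma$ and $|\beta|+|\gamma|+|\gamma'|\le\rho_\zeta$. So $G_\sigma/\omega_\tau$ and $G_\zeta/\omega_\tau$ have the same coefficient of $t'^{\gamma'}t^\gamma y_\tau^\beta$, as a function of $u$. By (2) and Step 2, the faces $\sigma$ and $\zeta$ prescribe the same value.

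Now let a coefficient be tied to faces $\sigma_1,\sigma_2$, neither of which contains the other. No univariate index has a depth at both endpoints, so $\zeta=\sigma_1\cap\sigma_2$ is nonempty. By (1), $\rho_\zeta\ge\rho_{\sigma_1}+\rho_{\sigma_2}$, so the coefficient is tied to $\zeta$. Both prescriptions equal that of $\zeta$.

By induction on dimension, **every choice of the free coefficients extends to exactly one coherent family.** In particular, $\dim V_h$ is the number of free coefficients.

*Step 4: a stable local basis.* Scale each coefficient of $g_{\tau,\beta}$ by the factor $h^{|\beta|}$. Use the order bound in (2) and Markov's inequality on knot cells. They show that a scaled coefficient tied to $\sigma$ is at most $C$ times the largest scaled coefficient of $\sigma$ within distance $Ch$. Iterating at most $d$ times, $|s(z)|$ is at most $C$ times the largest free scaled coefficient within distance $Ch$ of $z$.

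Conversely, $g_{\sigma,\alpha}$ is a combination, with bounded coefficients, of derivatives of $s|_K$ of order at most $|\alpha|$, for any $K\supset\sigma$. By Markov's inequality, every scaled coefficient is at most $C\|s\|_\infty$. The basis dual to the free scaled coefficients therefore has property 2.

*Step 5: approximation of smooth functions.* Let $\tilde g_{\tau,\beta}$ be the local quasi-interpolant of $f_{\tau,\beta}$ defined by the coefficient functionals. At vertices take the exact values. Let $(g_{\tau,\beta})$ be the coherent family with the same free coefficients.

Write $|f|_z$ for the $C^{m+1}$ norm of $f$ on a ball of radius $Ch$ about $z$. The constant in the radius may grow at each of the $d$ induction steps. We claim that on each knot cell of $\tau$, for $|\lambda|+|\beta|\le m+1$,
$$
|\partial^\lambda(f_{\tau,\beta}-g_{\tau,\beta})(z)|\le Ch^{m+1-|\beta|-|\lambda|}\,|f|_z . \tag{5}
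$$
This is trivial at vertices. It holds with $\tilde g$ in place of $g$, because the quasi-interpolant reproduces polynomials of degree $m-|\beta|$.

Consider a coefficient of $g_{\tau,\beta}-\tilde g_{\tau,\beta}$ tied to $\sigma$. It is $h^{|\gamma|}$ times a coefficient of the spline
$$
R_{\gamma\beta}-\frac1{\gamma!}\partial_t^\gamma\tilde g_{\tau,\beta}\Big|_{t=0}
=\sum_\alpha L_{\gamma\beta\alpha}(g_{\sigma,\alpha}-f_{\sigma,\alpha})+\frac1{\gamma!}\partial_t^\gamma(f_{\tau,\beta}-\tilde g_{\tau,\beta})\Big|_{t=0}.
$$
By induction, the right side is at most $Ch^{m+1-|\beta|-|\gamma|}|f|_z$. So the coefficients of $g_{\tau,\beta}-\tilde g_{\tau,\beta}$ near $z$ are at most $Ch^{m+1-|\beta|}|f|_z$. This proves (5).

On a patch $K$, we have $g=\tilde g$ outside a boundary layer of volume $O(h)$, and $\tilde g$ has order $p+1$. Together with (5), this gives (3).

*Step 6: Sobolev functions.* By a partition of unity, assume that $f\in W^{\nu,\theta}$ is supported in one chart. Let $f_h$ be its convolution, at scale $h$, with a smooth compactly supported kernel of integral $1$ whose moments of orders $1,\dots,m$ vanish. Then
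$$
\|f-f_h\|_{W^{\mu,\theta}}\le Ch^{\nu-\mu}\|f\|_{W^{\nu,\theta}},\qquad
|f_h|_z\le Ch^{\nu-m-1}\,h^{-d}\!\int_{B(z,Ch)}\sum_{|\lambda|\le\nu}|\partial^\lambda f|.
$$
Averaging over balls of radius $Ch$ is uniformly bounded on $L^\theta$. Applying (5) to $f_h$ gives property 3. ∎

## 3. Surfaces: proof of Theorem 1

We first realize the mesh by flat convex quadrilaterals in $\mathbb R^3$, viewed from the origin. We then subdivide so that every edge along a crease borders a parallelogram. This is what makes (H) hold.

### 3.1 A model with flat faces

We may assume the surface is connected. If it has boundary, attach a ring of quadrilaterals to each boundary cycle and cap the ring with one polygon. The result is a *polyhedral map* on a closed surface $X$: its faces are embedded polygons, any two meeting in nothing, a vertex or an edge. The universal cover is again a polyhedral map, so its graph is 3-connected.

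We use two known theorems.

* **Mani [18].** A 3-connected planar graph is the graph of a convex 3-polytope on which every graph automorphism is realized by an isometry.
* **Mohar [19].** Suppose a map on a closed surface has a 3-connected universal cover. Then it has a primal–dual circle packing in a metric of constant curvature. In this packing, each edge is a geodesic segment joining the centres of two tangent vertex circles. Each face has an inscribed circle that touches its edges at these points of tangency.

**Lemma 6.** *The universal cover of the map can be realized as a polyhedral surface $\Sigma\subset\mathbb R^3$ such that:*

* *its faces are flat and strictly convex, and their planes miss the origin;*
* *radial projection $\pi(z)=z/|z|$ maps $\Sigma$ homeomorphically onto an open subset of $S^2$;*
* *the deck group $\Gamma$ acts on $\Sigma$ by linear maps.*

**Proof.** If $\chi(X)>0$, apply Mani's theorem to the universal cover, and put the origin at the centroid of the vertices.

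If $\chi(X)\le0$, apply Mohar's theorem. The faces are circumscribed polygons, so they are strictly convex. In the Euclidean case, place the universal cover in the plane $z_0=1$.

In the hyperbolic case, use the hyperboloid model with Lorentz form $\langle\cdot,\cdot\rangle$. Let $R_v$ be the radius of the circle at a vertex $v$. Let $c$ and $R_c$ be the centre and radius of the circle in an incident face. The hyperbolic Pythagorean theorem gives
$$
-\langle v,c\rangle=\cosh R_v\,\cosh R_c .
$$
So the points $v/\cosh R_v$, for the vertices of this face, all lie in the plane $-\langle z,c\rangle=\cosh R_c$. Their convex hull is the section of the cone over the face by that plane. These sections fit together to form $\Sigma$, and the construction commutes with isometries. ∎

Give $X=\pi(\Sigma)/\Gamma$ the quotient smooth structure.

### 3.2 The split

Let $F:[0,1]^2\to\mathbb R^3$ be the bilinear parametrization of a quadrilateral face of $\Sigma$. Let $\psi$ be a permutation of $\{1,\dots,N\}$. Define
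$$
\phi_a(t)=\min\{1,\max\{0,Nt-a+1\}\},\qquad
Z(u,v)=\frac1N\sum_{a=1}^N F\big(\phi_a(u),\phi_{\psi(a)}(v)\big).
$$
Since $\frac1N\sum_a\phi_a(t)=t$, the maps $Z$ and $F$ agree on the boundary of the square.

The derivative $F_u$ is an affine function of $v$ alone, and $F_v$ is an affine function of $u$ alone. Each value of $Z_u$ is a value of $F_u$, and likewise for $Z_v$. Therefore
$$
Z(u',v')-Z(u,v)=(u'-u)F_u(\bar v)+(v'-v)F_v(\bar u)
$$
for some $\bar u,\bar v\in[0,1]$. The two vectors on the right are independent, because $F$ is regular at $(\bar u,\bar v)$. Thus $Z$ is injective, and hence a homeomorphism onto the face.

Consider the square in position $(a,b)$ of the uniform $N\times N$ grid.

* If $b=\psi(a)$, only one summand varies. The image is a translate of the whole face, scaled by $1/N$. Call this square *marked*.
* Otherwise one summand depends on $u$ and a different one on $v$. Then $Z$ is affine on the square, and the image is a parallelogram.

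We choose one permutation for each original quadrilateral so that **no two marked squares share an edge**. Within one quadrilateral this is automatic.

If the surface is oriented, take $N=4$ and $\psi=(2,4,1,3)$ in positively oriented coordinates. This pattern is invariant under quarter turns. Along each side, traversed counterclockwise, the marked square is the third of four. The neighbouring face traverses that side in the opposite direction. Its marked square is therefore opposite our second square.

In general take $N=5$. For each side of each quadrilateral, we choose one of the three middle positions for its marked square. The choice must avoid two others: the row or column used on the opposite side, and the position used across the same edge. Each excludes at most one position, so a greedy choice succeeds. In each quadrilateral the four chosen squares lie in distinct rows and columns. The remaining row and column determine the fifth.

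The formula for $Z$ commutes with linear maps, so the subdivision descends to $X$. Each small quadrilateral $K$ has a regular bilinear parametrization $Z_K$ in $\mathbb R^3$. Put $F_K=\pi\circ Z_K$. Edges are parametrized affinely in $\mathbb R^3$, so this is a cubical mesh. (Meshes with parallelograms in alternate faces also occur in architectural geometry [20].)

### 3.3 Verification of (H)

Use trivial weights, arbitrary charts at vertices, $m=p$, and $p_{e,j}=p-j$ for each edge $e$.

Let $e$ be an edge of the split mesh, parametrized by $o+uE$, between patches $K$ and $K'$. One of them is a parallelogram, say $K'$. So
$$
Z_K=o+uE+v(D+uT),\qquad Z_{K'}=o+uE+vD'.
$$
The vectors $o,E,D$ form a basis of $\mathbb R^3$. Let $\ell,\xi,\eta$ be the dual basis. The ratios
$$
x_e=\xi/\ell,\qquad y_e=\eta/\ell
$$
are constant on rays and define an adapted chart near $e$.

On $K$ we have $\ell=1$, because $K$ is flat. On $K'$ we have $\ell=1+v\,\ell(D')$. In both cases the denominator is independent of $u$. Hence $x_e$ and $y_e$ are affine in $u$ for each fixed small $v$, on both patches. If $\deg g\le p-j$, then $g(x_e)y_e^j$ is a polynomial of degree at most $p$ in $u$. This is (H). For a boundary edge, use the same chart and omit $K'$.

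Theorem 5 now gives the optimal order. The numbers of free coefficients are as follows.

* A vertex has $\binom{2r+2}2$.
* An edge has $\sum_{j=0}^r\big[\dim S_h(p-j,k+r-j)-2(2r-j+1)\big]$.
* A patch has $\big[\dim S_h(p,k)-2(r+1)\big]^2$, since a coefficient tied to a vertex is also tied to an edge.

Substituting $\dim S_h(p',k')=p'+1+(n-1)(p'-k')$ gives the dimension formula. ∎

Two consequences are worth recording. On a planar bilinear mesh, $\ell=1$ on both sides of every edge, so no split is needed. This proves the optimal order of the spline spaces on the meshes of [8]. For closed $M$, every smooth embedding $M\to\mathbb R^3$ is approximated to order $h^{p+1}$ by $G^r$ spline surfaces. They are regular and embedded for small $h$, because they converge in $C^1$.

## 4. Every dimension: proof of Theorem 2

The parametrization is an analogue of the gnomonic cubed sphere.

Let $\lambda_v$ be the barycentric hat function of a vertex $v$. The map
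$$
x\mapsto\big(\lambda_v(x)/\max_w\lambda_w(x)\big)_v
$$
is injective. It identifies each patch, with its parameters, with a face of one large unit cube. So the patches form a cubical mesh.

Put $\hat x=(1,x)\in\mathbb R^{d+1}$, and identify a point $x$ with the ray through $\hat x$. The faces of the mesh correspond to pairs $\emptyset\ne A\subset B$, where $B$ is the vertex set of a simplex. The face $\sigma$ of such a pair consists of the rays through
$$
o_\sigma+\sum_{v\in B\setminus A}u_v\hat v,\qquad\text{where } o_\sigma=\sum_{v\in A}\hat v\text{ and } 0\le u_v\le1 .
$$
Complete $o_\sigma$ and the $\hat v$, $v\in B\setminus A$, to a basis of $\mathbb R^{d+1}$. Let $\ell_\sigma,\xi_v,\eta_i$ be the dual basis. Define
$$
x_{\sigma,v}=\frac{\xi_v(\hat x)}{\ell_\sigma(\hat x)},\qquad
y_{\sigma,i}=\frac{\eta_i(\hat x)}{\ell_\sigma(\hat x)},\qquad
\omega_\sigma=\ell_\sigma(\hat x)^\kappa .
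$$
This is an adapted chart. For a patch it gives the parametrization and weight in the theorem.

Let $\sigma\subsetneq\tau$. In the coordinates $(u,t,y_\tau)$ we have
$$
\frac{\hat x}{\ell_\tau(\hat x)}=\sum_{v\in B\setminus A}u_v\hat v+z',
$$
where $z'$ is an affine function of $(t,y_\tau)$ alone, with $z'(0)=o_\sigma$. Therefore
$$
x_{\sigma,v}=\frac{u_v+\xi_v(z')}{\ell_\sigma(z')},\qquad
y_{\sigma,i}=\frac{\eta_i(z')}{\ell_\sigma(z')},\qquad
\frac{\omega_\sigma}{\omega_\tau}=\ell_\sigma(z')^\kappa .
$$
For fixed $(t,y_\tau)$, each $x_{\sigma,v}$ is an affine function of the single variable $u_v$, and the other two expressions do not depend on $u$. Such a substitution preserves $Q_p$. So (H) holds with $m=p$ and all $p_{\sigma,j}=p$, and Theorem 5 applies. ∎

## 5. Trilinear hexahedra: proof of Theorem 3

Let $\tau$ be a nonplanar interface. Choose affine coordinates $(x,y,z)$ in which it is parametrized by $(u,v,uv)$. Put $q=z-xy$. Then $(x,y,q)$ is an adapted chart for $\tau$.

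An adjacent patch has the form
$$
F(u,v,w)=(u,v,uv)+w\,(A_1,A_2,A_3),
$$
where the $A_i$ are bilinear in $(u,v)$. Its interface Jacobian is $J_0=A_3-vA_1-uA_2$. On this patch,
$$
x=u+wA_1,\qquad y=v+wA_2,\qquad q=wJ_0-w^2A_1A_2 . \tag{6}
$$

### 5.1 Parts (a) and (b)

Put $m=p-r$ for (a) and $m=p$ for (b). Use trivial weights, arbitrary charts at vertices, and the following data.

| Face | Chart | Degree $p_{\sigma,j}$ |
|---|---|---|
| edge | affine | $m-j$ |
| interface | $(x,y,q)$ | $m-j$ |
| boundary face of dimension 2 | that of its patch | $m$ |

For an edge, the function $g(x_\sigma)y_\sigma^\alpha$ in (H) is a polynomial $P$ of total degree at most $m$ on $\mathbb R^3$. Its pullback to a patch lies in $Q_m$. This gives (H) from an edge to a patch or to a boundary face. In the chart of an interface,
$$
P(x,y,xy+q)=\sum_j\frac{q^j}{j!}\,(\partial_z^jP)(x,y,xy),
$$
and the coefficient of $q^j$ lies in $Q_{m-j}$. This gives (H) from an edge to an interface. From a boundary face to its patch, (H) is immediate.

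It remains to pull back $g(x,y)q^j$, with $g\in Q_{m-j}$, by (6).

For (a), give the monomial $u^av^bw^l$ the grade $a-l$. The monomials in $x$, $y$ and $q$ have grades at most $1$, $0$ and $1$ respectively. So those in $g(x,y)q^j$ have grade at most $m$. For $l\le r$, the coefficient of $w^l$ therefore has degree at most $m+r=p$ in $u$. The same argument applies to $v$.

For (b), bilinearity of $J_0$ means that $\partial_uA_2=\partial_vA_1=0$. Then $x$ is affine in $u$ and independent of $v$, and $y$ is affine in $v$ and independent of $u$. Also $q$ is bilinear in $(u,v)$. Hence $g(x,y)q^j\in Q_p$ for each fixed $w$.

Theorem 5 gives both statements. The estimate in (a) follows from (3), since $1/\theta\le r$. ∎

### 5.2 Part (c)

Let $J_0,J_0'$ be the coprime interface Jacobians of $K,K'$. After exchanging the patches or the parameters if necessary, $J_0$ has degree $2$ in $u$.

**Lemma 7.** *Let $s\in\mathcal S_h$, and let $D$ be a constant vector field on $\mathbb R^3$. On each knot cell of $\tau$, the function $D^rs$ is a polynomial in $(u,v)$ of degree at most $p-r$ in $u$.*

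**Proof.** Let $J=\det(F_u,F_v,F_w)$ on $K$. The vector $F_u$ is independent of $u$, and $F_v,F_w$ are affine in $u$. By Cramer's rule,
$$
D=J^{-1}(c_1\partial_u+c_2\partial_v+c_3\partial_w),
$$
where $J,c_1$ have degree at most $2$ in $u$, and $c_2,c_3$ have degree at most $1$ in $u$.

By the quotient rule, $D(P/J^i)=\tilde P/J^{i+2}$ for any polynomial $P$, with $\deg_u\tilde P\le\deg_uP+3$. Apply this $r$ times and set $w=0$. On a knot cell of $\tau$ we obtain
$$
D^rs=P/J_0^{2r},\qquad\deg_uP\le p+3r .
$$
The same computation on $K'$ gives $D^rs=P'/J_0'^{\,2r}$. The two expressions agree because $s$ is $C^r$. Since $J_0$ and $J_0'$ are coprime, $J_0^{2r}$ divides $P$. The quotient has degree at most $p+3r-4r$ in $u$. ∎

Put $a=p+1-r$ and $f=x^ay^r$. Let $s\in\mathcal S_h$ be arbitrary, and put $e=f-s$. We derive an identity that forces derivatives of $e$ of order $a$ to stay away from zero.

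Fix $u_0$ in an open knot interval $I$, and take $D=\partial_y+u_0\partial_z$. Then $D^rf=r!\,x^a$. In the chart $(x,y,q)$,
$$
D=\partial_y-(x-u_0)\partial_q,
$$
and the two terms commute. Let $e_j(u,v)$ be the restriction of $\partial_q^je$ to $\tau$. It is of class $C^{r-j}$, and it is smooth on each closed knot cell. On $\tau$ we have
$$
\sum_{j=0}^r\binom rj(u_0-u)^j\,\partial_v^{r-j}e_j(u,v)=r!\,u^a-D^rs .
$$

Fix $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$. Multiply by $\varphi(v)$ and integrate by parts in $v$. By Lemma 7, the term $D^rs$ contributes a polynomial of degree less than $a$ in $u\in I$. Differentiating $a$ times at $u=u_0$ removes it and leaves
$$
(-1)^r\sum_{j=0}^{\min(r,a)}\binom rj\binom aj\,j!\int_0^1\varphi^{(r-j)}(v)\,\partial_u^{a-j}e_j(u_0,v)\,dv=r!\,a! . \tag{7}
$$
Every derivative of $e$ in (7) has total order $a$.

Put $\hat e=e\circ F$. Let $T$ range over the $n^2$ knot cells of $[0,1]^3$ adjacent to the face $w=0$. Take absolute values in (7) and integrate over $u_0\in[0,1]$. This gives
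$$
1\le C\sum_Th^2\,\|\hat e\|_{C^a(T)} .
$$
On each $T$, the function $\hat e$ belongs to $Q_{p+1}$. For $\mu\le a$, the inverse inequality gives
$$
\|\hat e\|_{C^a(T)}\le Ch^{\mu-a-3/\theta}\|\hat e\|_{W^{\mu,\theta}(T)} .
$$
By Hölder's inequality over the $h^{-2}$ cells,
$$
1\le C\,h^2\,h^{\mu-a-3/\theta}\,h^{-2+2/\theta}\,\|e\|_{W^{\mu,\theta}(K)}=C\,h^{\mu-a-1/\theta}\,\|e\|_{W^{\mu,\theta}(K)} .
$$
The constant does not depend on $s$ or $h$. This proves (c). ∎

**Example.** Take the two patches $(u,\ v+\varepsilon uw,\ uv+w)$ and $(u,\ v,\ uv-w)$, with $\varepsilon$ small. Their interface Jacobians are $1-\varepsilon u^2$ and $-1$. For $p\ge k+4r+1$, the order is $p+1$ when $\varepsilon=0$, and exactly $p+1-r$ when $\varepsilon\ne0$.

## 6. Rational geometries: proof of Theorem 4

For each face use the chart of one patch that contains it. We choose the weights by descending induction on dimension, with $\omega_\tau$ a positive rational function of $x_\tau$ whose denominator does not vanish on $\tau$.

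Suppose the weights of all faces properly containing $\sigma$ have been chosen. Provisionally take $\omega_\sigma=1$. By implicit differentiation, the finitely many operators $L$ in (2) then have rational coefficients whose denominators do not vanish on $\sigma$. Let $\Delta$ be a common denominator that is positive on $\sigma$, and put
$$
\omega_\sigma=\Delta(x_\sigma)^{\rho_\sigma+1}.
$$
Each operator becomes $g\mapsto L(\Delta^{\rho_\sigma+1}g)$. Since $L$ has order at most $\rho_\sigma$, the new operator has polynomial coefficients.

All the resulting operators raise coordinate degrees by at most some integer $b\ge0$, independent of $p$ and $k$. So (H) holds with $p_{\sigma,j}=p-b\operatorname{codim}\sigma$. Apply Theorem 5 with $\delta=(d-1)b$ and $m=p-\delta$. ∎

## 7. Remarks

**Repairing trilinear meshes.** In Step 5, the quasi-interpolant on each patch may be taken in $S_h(m,m-1)^{\otimes d}$ without affecting (5). The approximant then has degree $m$ outside a layer of width $O(h)$. So in the setting of Theorem 3(a), splines of degree $m$ regain order $m+1$ if their degree is raised by $r$ in that layer. Under the hypothesis of Theorem 3(c), no smaller increase suffices.

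**Scope.** Theorems 1 and 2 choose the gluing data, as [1] does. Theorem 3 shows that some such choice is necessary. Unlike in [1], the joins inside a macro-patch are geometric rather than parametric. The dimension counts concern $V_h$, which may be smaller than $\mathcal S_h$, while the lower bound holds for all of $\mathcal S_h$. Our constants depend on $p$. We do not decide whether every hexahedral mesh admits optimal gluing data after a fixed split.

## References

1. A. Blidia, B. Mourrain, N. Villamizar, *$G^1$-smooth splines on quad meshes with 4-split macro-patch elements*, arXiv:1703.06717.
2. B. Mourrain, R. Vidunas, N. Villamizar, *Dimension and bases for geometrically continuous splines on surfaces of arbitrary topology*, Comput. Aided Geom. Design 45 (2016).
3. A. Mantzaflaris, B. Mourrain, N. Villamizar, B. Yuan, *An algebraic framework for geometrically continuous splines*, arXiv:2305.09096.
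4. A. Collin, G. Sangalli, T. Takacs, *Analysis-suitable $G^1$ multi-patch parametrizations for $C^1$ isogeometric spaces*, arXiv:1509.07619.
5. F. Hasanova, S. Takacs, T. Takacs, *Robust approximation error estimates for analysis-suitable $G^1$ isogeometric multi-patch discretizations*, arXiv:2605.13270.
6. M. Kapl, G. Sangalli, T. Takacs, *A family of $C^1$ quadrilateral finite elements*, Adv. Comput. Math. 47 (2021).
7. A. Farahat, B. Jüttler, M. Kapl, T. Takacs, *Isogeometric analysis with $C^1$-smooth functions over multi-patch surfaces*, Comput. Methods Appl. Mech. Engrg. 403 (2023).
8. M. Kapl, V. Vitrih, *$C^s$-smooth isogeometric spline spaces over planar multi-patch parameterizations*, arXiv:2008.06247.
9. J. Grošelj, M. Kapl, M. Knez, T. Takacs, V. Vitrih, *$C^1$-smooth isogeometric spline functions of general degree over mixed triangular and quadrilateral surface meshes*, arXiv:2611.40788.
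10. X. Gu, Y. He, H. Qin, *Manifold splines*, Graphical Models 68 (2006).
11. H. Prautzsch, *Freeform splines*, Comput. Aided Geom. Design 14 (1997).
12. C. Beccari, D. Gonsor, M. Neamtu, *RAGS: Rational geometric splines for surfaces of arbitrary topology*, Comput. Aided Geom. Design 31 (2014).
13. J. Peters, M. Sarov, *Polynomial spline surfaces with rational linear transitions*, Computers & Graphics 51 (2015).
14. K. Birner, B. Jüttler, A. Mantzaflaris, *Approximation power of $C^1$-smooth isogeometric splines on volumetric two-patch domains*, Lect. Notes Comput. Sci. Eng. 133 (2021), 27–38.
15. M. Kapl, V. Vitrih, *$C^1$ isogeometric spline space for trilinearly parameterized multi-patch volumes*, arXiv:2101.00404.
16. J. Hu, T. Lin, Q. Wu, *A construction of $C^r$ conforming finite element spaces in any dimension*, Found. Comput. Math. 24 (2024).
17. L. L. Schumaker, *Spline Functions: Basic Theory*, 3rd ed., Cambridge University Press, 2007.
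18. P. Mani, *Automorphismen von polyedrischen Graphen*, Math. Ann. 192 (1971).
19. B. Mohar, *Circle packings of maps in polynomial time*, European J. Combin. 18 (1997); and *Circle packings of maps – the Euclidean case*, Rend. Sem. Mat. Fis. Milano 67 (1997).
20. C.-H. Peng, C. Jiang, P. Wonka, H. Pottmann, *Checkerboard patterns with black rectangles*, ACM Trans. Graph. 38 (2019).
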